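\documentclass[10pt]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\begin{document}

\title[A non-symmetric Kesten criterion for subgroups]{A non-symmetric Kesten criterion for subgroups and ratio limits on countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider non-degenerate random walks on countable groups, with no symmetry or moment assumption. We prove that a normal subgroup $H$ is amenable if and only if dividing by $[H,H]$ preserves the spectral radius. The criterion holds also for uniformly recurrent and invariant random subgroups, but not for stationary random subgroups. We deduce a ratio limit theorem along amenable normal subgroups and two conjectures of Elder and Rogers. Finally, we construct a symmetric, finitely supported walk without the strong ratio limit property.
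\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a countable group, not necessarily finitely generated, and $\mu$ is a probability measure on $G$. We always take $\mu$ to be \emph{non-degenerate}, meaning that the semigroup generated by its support $S_\mu$ is $G$. We write $\mu^n$ for the $n$-th convolution power. For a subgroup $H$, the induced walk on $H\backslash G$ has \emph{spectral radius}
\[
\lambda_H:=\limsup_{n\to\infty}\mu^n(H)^{1/n}.
\]
For the trivial subgroup we denote this by $\lambda(G,\mu)$, or just $\lambda$. We put $H'=[H,H]$.

For symmetric $\mu$, Kesten \cite{K1,K2} proved that a normal subgroup $H$ is amenable exactly when $\lambda_H=\lambda$. For symmetric walks of finite support, normality has since been weakened in two ways. Give the set of subgroups the compact topology induced from $\{0,1\}^G$. Ab\'ert, Glasner and Vir\'ag \cite{AGV} treated \emph{invariant random subgroups}, that is, random subgroups whose law is conjugation invariant. Fr\k{a}czyk \cite{Fr} treated \emph{uniformly recurrent} subgroups, that is, subgroups for which $G$ acts minimally on the closure of the conjugacy class.

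A walk with drift on $\Z$ shows that these results need symmetry. Dougall and Sharp \cite{DS} found the correct statement for $H=G$: a finitely generated group is amenable if and only if $\lambda$ equals the spectral radius on its torsion-free abelianisation. Our first theorem contains all of the results above.

\begin{theorem}[Kesten criterion for subgroups]\label{thm:kesten}
Let $\mu$ be a non-degenerate probability measure on a countable group $G$. If $H$ is a normal subgroup, or more generally a uniformly recurrent subgroup, then
\[
H\ \text{is amenable}\iff \lambda(G,\mu)=\lambda_{H'}.
\]
If $H$ is an invariant random subgroup, the equivalence holds almost surely.
\end{theorem}

The number $\lambda_{H'}$ is described in Corollary \ref{cor:value}. It equals $\lambda_H$ when $\mu$ is symmetric. For $H=G$ it is the spectral radius on the torsion-free abelianisation, and it is the minimum of
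\[
\phi_\mu(\chi)=\sum_{g\in G}e^{\chi(g)}\mu(g),\qquad \chi\in\operatorname{Hom}(G,\R).
\]
The minimum is attained at a unique homomorphism, which we call $\xi$.

We shall prove a relative form of the criterion. For subgroups $H$ and $K$, write $H\prec K$ if $\ell^\infty(K\backslash G)$ has a mean invariant under right translation by $H$. This is the relative co-amenability of Caprace and Monod \cite{CM}. Thus $H\prec\{e\}$ says that $H$ is amenable, and $G\prec K$ says that $K$ is co-amenable in $G$.

\begin{theorem}[Relative criterion]\label{thm:rel}
Let $K\le H\le G$. In the equivalence
\[
H\prec K\iff\lambda_{K'}=\lambda_{H'},
\]
the implication $\Longrightarrow$ always holds. The implication $\Longleftarrow$ holds if $H$ is uniformly recurrent. It holds almost surely if $K$ is fixed and $H$ is an invariant random subgroup containing $K$.
\end{theorem}

Theorem \ref{thm:kesten} is the case $K=\{e\}$. The case $H=G$ says that an arbitrary subgroup $K$ is co-amenable if and only if $\lambda_{K'}=\phi_\mu(\xi)$.

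The next natural class consists of the \emph{$\mu$-stationary} random subgroups, whose law is preserved on conjugating by an independent element of law $\mu$. For simple random walk on free groups, Kesten's theorem does extend to this class \cite[Section 4]{Fr}. In general it does not.

\begin{theorem}\label{thm:stat}
There exist a finitely generated group $G$, a symmetric, finitely supported, non-degenerate $\mu$, and a $\mu$-stationary random subgroup $H$ which is almost surely non-amenable and satisfies $\lambda(G,\mu)=\lambda_{H'}=\lambda_H$.
\end{theorem}

We turn to ratio limits. Call $\mu$ \emph{aperiodic} if $\mu^n(e)>0$ for all large $n$.

\begin{theorem}[Ratio limit theorem]\label{thm:ratio}
Let $\mu$ be non-degenerate and aperiodic on a countable group $G$, and let $N$ be a normal subgroup. Then $\lambda_N=\lambda(G,\mu)$ if and only if
\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\frac{\mu^n(ag)}{\mu^n(g)}=1\quad\text{for all }g\in G
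\end{equation}
holds for every $a\in N$. Consequently:
\begin{enumerate}
\item $N$ is amenable if and only if \eqref{eq:ratio} holds for every $a\in N'$;
\item for symmetric $\mu$, $N$ is amenable if and only if \eqref{eq:ratio} holds for every $a\in N$;
\item if $G$ is amenable, then $\mu^n(g)/\mu^n(e)\to e^{-\xi(g)}$ for every $g\in G$.
\end{enumerate}
\end{theorem}

Statement (3) is due to Stone \cite{St} for abelian groups, to Avez \cite{Av} for symmetric walks, and to Dougall and Sharp \cite{DS} for finitely generated groups.

For symmetric aperiodic $\mu$, Elder and Rogers \cite{ER} studied the set
\[
A_\mu=\{g\in G:\mu^n(g)/\mu^n(e)\to1\}
\]
and showed that it contains every finite normal subgroup. They conjectured that it always contains the amenable radical (the largest amenable normal subgroup), and that it equals the radical for some $\mu$. Both conjectures are true.

\begin{corollary}\label{cor:ER}
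For every symmetric, aperiodic, non-degenerate $\mu$, the set $A_\mu$ contains the amenable radical of $G$. Equality holds for a residual set of $\mu$ in the space of symmetric probability measures with the $\ell^1$ metric.
\end{corollary}

One would like the ratios $\mu^n(g)/\mu^n(e)$ to converge on every group. This is the \emph{strong ratio limit property}. Whether it always holds for finitely supported aperiodic walks is recorded as unknown in \cite[Section 3]{DGP}. It does not, even with symmetry.

\begin{theorem}\label{thm:counter}
There exist a free product $G$ of two finitely generated amenable groups and a symmetric, finitely supported, non-degenerate $\mu$ on $G$ with $\mu(e)>0$, such that $\mu^n(g)/\mu^n(e)$ fails to converge for some $g\in S_\mu$.
\end{theorem}

\begin{remark}
We have not decided whether \emph{every} non-amenable group carries a non-degenerate aperiodic walk without ratio limits.
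\end{remark}

Section \ref{sec:prelim} collects the background that we need. Section \ref{sec:ER} derives Corollary \ref{cor:ER} from Theorem \ref{thm:ratio}. The two directions of Theorem \ref{thm:rel} occupy Sections \ref{sec:gap} and \ref{sec:mean}. Theorems \ref{thm:stat}, \ref{thm:ratio} and \ref{thm:counter} are proved in Sections \ref{sec:stat}, \ref{sec:ratio} and \ref{sec:counter}.

\section{Superharmonic functions and results of Gerl and Brieussel--Zheng}\label{sec:prelim}

For a measure $\nu$ put $P_\nu u(x)=\sum_s\nu(s)u(xs)$, and let $P=P_\mu$. We use the same notation for functions on coset spaces. A function $u:G\to(0,\infty)$ is \emph{$t$-superharmonic} if $Pu\le tu$. Such a function satisfies $\mu^k(g)u(xg)\le t^ku(x)$. Applying this to $g$ and $g^{-1}$ gives the Harnack inequality
\begin{equation}\label{eq:harnack}
|\log u(xg)-\log u(x)|\le C(g),
\end{equation}
where $C(g)$ is uniform in $x$, in $u$, and in $t$ from a bounded set.

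The sequence $\mu^n(H)$ is supermultiplicative. Hence $\mu^n(H)\le\lambda_H^n$ and $\lambda_H>0$. If $\mu(e)>0$, Fekete's lemma also gives $\mu^n(H)^{1/n}\to\lambda_H$. The next lemma is classical; compare \cite[Section 7]{W}.

\begin{lemma}\label{lem:super}
A left $H$-invariant $t$-superharmonic function exists if and only if $t\ge\lambda_H$.
\end{lemma}

\begin{proof}
If $u$ is such a function, then $\mu^n(H)u(e)\le P^nu(e)\le t^nu(e)$. Conversely, for $t>\lambda_H$ put $u_t(x)=\sum_{n\ge0}t^{-n}\mu^n(x^{-1}H)$. This is finite because $\mu^k(x)\mu^n(x^{-1}H)\le\mu^{n+k}(H)$. It is left $H$-invariant and $t$-superharmonic. By \eqref{eq:harnack}, $u_t/u_t(e)$ converges pointwise to a positive function along some sequence $t\downarrow\lambda_H$. The limit is $\lambda_H$-superharmonic by Fatou's lemma.
\end{proof}

Left translation preserves superharmonicity, so $\lambda_H$ depends only on the conjugacy class of $H$. The lemma also shows that passing from $\mu$ to $(\delta_e+\mu)/2$ changes $\lambda_H$ to $(1+\lambda_H)/2$. Therefore
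\begin{equation}\label{eq:lazy}
\text{passing to }\Big(\frac{\delta_e+\mu}2\Big)^m\text{ changes each }\lambda_H\text{ to }\Big(\frac{1+\lambda_H}2\Big)^m.
\end{equation}

For ratio limits we need two published results.

\begin{proposition}[Gerl \cite{Ge}; see also \cite{W22}]\label{prop:gerl}
If $\mu$ is non-degenerate and aperiodic, then $\mu^{n+1}(e)/\mu^n(e)\to\lambda(G,\mu)$.
\end{proposition}

\begin{proposition}[Brieussel--Zheng {\cite[Theorem 1.1]{BZ}}]\label{prop:BZ}
There is $C>1$ with the following property. Let $f:[1,\infty)\to[1,\infty)$ satisfy $f(1)=1$, with $f(x)$ and $x/f(x)$ non-decreasing. Define $w$ by $n=\int_1^{w(n)}(x/f(x))^2\,dx$. Then some finitely generated group carries a symmetric, finitely supported probability measure $q$ with
\[
e^{-Cw(n)}\le q^{2n}(e)\le e^{-w(n)/C}\qquad(n\ge1).
\]
\end{proposition}

\section{Proof of Corollary \ref{cor:ER}}\label{sec:ER}

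Here we assume Theorem \ref{thm:ratio}. Let $R$ be the amenable radical. We regard measures as elements of the reduced $C^*$-algebra $C_r^*(G)$, so that $\|\mu\|=\lambda(G,\mu)$ for symmetric $\mu$.

\begin{proof}[Proof of Corollary \ref{cor:ER}]
Theorem \ref{thm:ratio}(2) gives $R\subset A_\mu$.

The symmetric probability measures form a complete metric space $\mathcal M$, in which those of full support are a dense $G_\delta$. For $g\notin R$, let $\mathcal C_g$ consist of the $\mu\in\mathcal M$ for which some state $\psi$ on $C_r^*(G)$ satisfies
\[
\psi(\mu)=\|\mu\|,\qquad \psi(g)=1.
\]
This set is closed, by compactness of the state space. The left regular representation and the unit vector $\mu^n/\|\mu^n\|_2$ define the state $x\mapsto\mu^{2n}(x)/\mu^{2n}(e)$. Its value at $\mu$ is $\mu^{2n+1}(e)/\mu^{2n}(e)$. Taking a limit point and using Proposition \ref{prop:gerl}, we see that a fully supported $\mu$ with $g\in A_\mu$ lies in $\mathcal C_g$. By Baire's theorem, it now suffices to show that $\mathcal C_g$ has empty interior.

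Suppose otherwise, and take a fully supported $\mu$ in the interior. Let $\psi$ be a corresponding state, with GNS representation $\pi$ and cyclic unit vector $\eta$. Then $\pi(g)\eta=\eta$. For $y\in G$ put
\[
z=y(1-g)+(1-g^{-1})y^{-1}\in\R[G].
\]
This element is symmetric and has total mass zero, so $\mu+\tau z\in\mathcal C_g$ for small real $\tau$. Every state taking the value $1$ at $g$ vanishes at $z$. Using a state corresponding to $\mu+\tau z$, we get
\[
\|\mu+\tau z\|\le\|\mu\|=\psi(\mu+\tau z).
\]
Equality in the Cauchy--Schwarz inequality forces $\pi(\mu+\tau z)\eta=\|\mu\|\eta$ for all small $\tau$. Hence $0=\pi(z)\eta=\pi(1-g^{-1})\pi(y^{-1})\eta$. As $y$ is arbitrary, $\pi(g)$ is the identity.

The normal subgroup $\{x:\pi(x)=1\}$ is amenable by Kesten's criterion, since every probability measure on it has norm $1$ in $C_r^*(G)$. Thus $g\in R$, a contradiction.
\end{proof}

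\section{Proof of Theorem \ref{thm:rel} ($\Longleftarrow$)}\label{sec:gap}

Call a finite set $E\subset G$ \emph{$K$-expanding} if $\langle E\rangle\not\prec K$. Conjugates of such a set are again $K$-expanding. The space of means is compact, so $H\not\prec K$ if and only if $H$ contains a $K$-expanding set.

If $E$ is $K$-expanding and
\begin{equation}\label{eq:nu}
\nu=\frac12\delta_e+\frac1{4|E|}\sum_{s\in E}(\delta_s+\delta_{s^{-1}}),
\end{equation}
then the positive operator $P_\nu$ has norm less than $1$ on $\ell^2(K\backslash G)$. Otherwise there would be almost $E$-invariant unit vectors, whose squared moduli would accumulate at an $\langle E\rangle$-invariant mean.

The next proposition treats the deterministic and random cases together. Contracting along steps that fix a coset is an idea from \cite{AGV}, and averaging over paths by Jensen's inequality appears in \cite{Fr}. The comparison of operators below needs no symmetry of $\mu$.

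\begin{proposition}\label{prop:gap}
Let $E_1,\dots,E_r$ be $K$-expanding, and let $H$ be a random subgroup containing $K$. Put
\[
S=\{x\in G:xE_ix^{-1}\subset H\text{ for some }i\}.
\]
If $\mathbb P(x\in S)\ge p>0$ for every $x\in G$, then $\lambda_H>\lambda_K$ with positive probability.
\end{proposition}

\begin{proof}
Define $\nu_i$ from $E_i$ by \eqref{eq:nu}, and choose $\theta\in(0,1)$ bounding the norms of all the $P_{\nu_i}$ on $\ell^2(K\backslash G)$. By \eqref{eq:lazy}, we may assume that $\mu\ge\epsilon\nu_i$ for some $\epsilon>0$ and all $i$. In particular $\mu(e)>0$.

Fix $H$ for the moment. For $x\in S$, let $i(x)$ be the least $i$ with $xE_ix^{-1}\subset H$. Membership of $S$ and the value $i(x)$ depend only on $Hx$. Define an operator on $\ell^2(K\backslash G)$ by
\[
Qf(Kx)=
\begin{cases}
P_{\mu-\epsilon\nu_{i(x)}}f(Kx)+\epsilon\theta^{-1}P_{\nu_{i(x)}}f(Kx),&x\in S,\\
Pf(Kx),&x\notin S.
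\end{cases}
\]
Let $\widehat f(Hx)$ be the $\ell^2$ norm of $f$ on the fibre of $K\backslash G\to H\backslash G$ over $Hx$.

Right translation by $s$ maps the fibre over $Hx$ bijectively onto the fibre over $Hxs$. If $x\in S$, every element of the support of $\nu=\nu_{i(x)}$ preserves the fibre over $Hx$, so
\[
\widehat{P_\nu f}(Hx)\le\theta\widehat f(Hx)=\theta P_\nu\widehat f(Hx).
\]
The triangle inequality therefore gives $\widehat{Qf}\le P\widehat f$ everywhere. Iterating this for the indicator function of the point $K$, we obtain
\[
Q^n(K,K)\le\mu^n(H)\le\lambda_H^n.
\]

As matrices, $Q\ge P+a\mathbf 1_S$ entrywise, where $a=\epsilon(\theta^{-1}-1)/2$ and $\mathbf 1_S$ is diagonal. Expanding the $n$-th power gives
\[
\lambda_H^n\ge\sum_{s_1\cdots s_n\in K}\mu(s_1)\cdots\mu(s_n)(1+a)^T,
\]
where $T$ counts the $j\le n$ with $s_j=e$ and $s_1\cdots s_{j-1}\in S$. Let $\mathbf E_n$ denote expectation for the walk conditioned on $s_1\cdots s_n\in K$. Jensen's inequality yields
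\[
n\log\lambda_H\ge\log\mu^n(K)+\log(1+a)\,\mathbf E_nT.
\]
The conditioned law does not depend on $H$, and it gives each event $\{s_j=e\}$ probability $\mu(e)\mu^{n-1}(K)/\mu^n(K)$. Averaging over $H$, we find
\[
\mathbb E\log\lambda_H\ge\frac1n\log\mu^n(K)+p\,\mu(e)\log(1+a)\frac{\mu^{n-1}(K)}{\mu^n(K)}.
\]
Since $0<\mu^n(K)\le1$, the last fraction is at least $1/2$ infinitely often. The first term tends to $\log\lambda_K$. Thus $\mathbb E\log\lambda_H>\log\lambda_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel} ($\Longleftarrow$)]
We first note that $H'\prec K'$ implies $H\prec K$. Indeed, pushing forward shows that the compact convex set of $H'$-invariant means on $K\backslash G$ is non-empty. The abelian group $H/H'$ acts on this set, and has a fixed point by the Markov--Kakutani theorem. So if $H\not\prec K$, then $H'$ contains a $K'$-expanding set $E$.

Suppose that $H$ is uniformly recurrent and $H\not\prec K$, and take such an $E$. The set of subgroups $L$ with $E\subset L'$ is an open neighbourhood of $H$. By minimality and compactness, finitely many of its conjugates cover the conjugacy class of $H$. Thus there are conjugates $E_1,\dots,E_r$ of $E$ such that each $x^{-1}H'x$ contains one of them. Proposition \ref{prop:gap}, applied to $K'\le H'$ with $p=1$, gives $\lambda_{H'}>\lambda_{K'}$.

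Now let $H$ be an invariant random subgroup containing $K$. The event that $H\not\prec K$ and $\lambda_{H'}=\lambda_{K'}$ is Borel and conjugation invariant. If it has positive probability, we may condition on it. There are only countably many finite sets, so some $K'$-expanding $E$ has $p=\mathbb P(E\subset H')>0$. By invariance, $\mathbb P(xEx^{-1}\subset H')=p$ for all $x$. This contradicts Proposition \ref{prop:gap}.
\end{proof}

\section{Proof of Theorem \ref{thm:rel} ($\Longrightarrow$)}\label{sec:mean}

Dougall and Sharp \cite{DS}, following Roblin \cite{Ro}, obtain a character by applying an invariant mean to the logarithmic increments of a positive function. We use their device with a mean that is invariant only under a subgroup. The averaged function is then multiplicative along that subgroup, and it remains superharmonic on all of $G$.

Let $\mathcal S_t(H)$ be the set of $t$-superharmonic functions $u$ such that
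\[
u(hx)=u(h)u(x)\qquad(h\in H,\ x\in G).
\]

\begin{proposition}\label{prop:mean}
If $H\prec K$ and $\mathcal S_t(K)\ne\emptyset$, then $\mathcal S_t(H)\ne\emptyset$.
\end{proposition}

\begin{proof}
Take $u\in\mathcal S_t(K)$ and an $H$-invariant mean $M$ on $K\backslash G$. For $g\in G$, the function $c_g(Kx)=\log u(xg)-\log u(x)$ is well defined, and it is bounded by \eqref{eq:harnack}. Put $v(g)=\exp M(c_g)$. Since $c_{gs}(Kx)=c_g(Kx)+c_s(Kxg)$, we have
\[
v(gs)=v(g)\exp M\big(c_s(\,\cdot\,g)\big).
\]
For $g\in H$, invariance turns this into $v(gs)=v(g)v(s)$. For arbitrary $g$ and finite $F\subset G$, Jensen's inequality gives
\[
\sum_{s\in F}\mu(s)\frac{v(gs)}{v(g)}\le M\Big(Kx\mapsto\sum_{s\in F}\mu(s)\frac{u(xgs)}{u(xg)}\Big)\le t.
\]
Letting $F$ increase to $G$ shows that $v\in\mathcal S_t(H)$.
\end{proof}

\begin{corollary}\label{cor:value}
For every subgroup $H$, the set $\mathcal S_t(H)$ is non-empty if and only if $t\ge\lambda_{H'}$. Moreover:
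\begin{enumerate}
\item $\lambda_{H'}=\lambda_{H^\circ}$, where $H^\circ/H'$ is the torsion subgroup of $H/H'$;
\item $\lambda_{H'}=\lambda_H$ if $\mu$ is symmetric;
\item $\lambda_{G'}=\min_\chi\phi_\mu(\chi)$, and the minimiser is unique.
\end{enumerate}
\end{corollary}

\begin{proof}
If $t\ge\lambda_{H'}$, normalising the function from Lemma \ref{lem:super} gives an element of $\mathcal S_t(H')$. As $H/H'$ is abelian, $H\prec H'$. So $\mathcal S_t(H)\ne\emptyset$ by Proposition \ref{prop:mean}.

Conversely, any $u\in\mathcal S_t(H)$ restricts to a homomorphism $H\to(0,\infty)$. It is therefore left $H^\circ$-invariant, and $t\ge\lambda_{H^\circ}\ge\lambda_{H'}$. This proves the first assertion and (1). If $\mu$ is symmetric, then also
\[
t^n\ge\sum_{h\in H}\mu^n(h)u(h)=\sum_{h\in H}\mu^n(h)\frac{u(h)+u(h)^{-1}}2\ge\mu^n(H),
\]
which gives (2).

Finally, $\mathcal S_t(G)=\{e^\chi:\phi_\mu(\chi)\le t\}$. Distinct homomorphisms differ somewhere on $S_\mu$, so $\phi_\mu$ is strictly convex where it is finite. This gives (3).
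\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel} ($\Longrightarrow$)]
Let $t=\lambda_{K'}$. Corollary \ref{cor:value} and Proposition \ref{prop:mean} give in turn $\mathcal S_t(K)\neq\emptyset$, $\mathcal S_t(H)\ne\emptyset$ and $\lambda_{H'}\le t$. The reverse inequality holds because $K'\le H'$.
\end{proof}

\section{Proof of Theorem \ref{thm:stat}}\label{sec:stat}

The amenable group $\Gamma=(\Z/2\Z)\wr\Z^3$ carries a symmetric, finitely supported, non-degenerate probability measure $\beta$ with non-trivial Poisson boundary $(B,m)$ \cite{KV}. The measure $m$ is $\beta$-stationary, hence quasi-invariant, and it is not invariant. After discarding an invariant null set, the functions
\[
h_b(x)=\frac{d(xm)}{dm}(b)\qquad(b\in B,\ x\in\Gamma)
\]
are positive and satisfy $P_\beta h_b=h_b$ and $h_{gb}(gx)=h_{gb}(g)h_b(x)$.

By concavity, $P_\beta\sqrt{h_b}\le\sqrt{h_b}$. The inequality is strict somewhere unless $h_b$ is constant. Hence, for some $\delta\in(0,1)$, the set
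\[
D_b=\{x\in\Gamma:P_\beta\sqrt{h_b}(x)\le(1-\delta)\sqrt{h_b}(x)\}
\]
is non-empty with positive probability. Since $D_{gb}=gD_b$, this event is invariant. We condition the law of $b$ on it, which preserves stationarity.

Let $\kappa$ be the simple random walk on the free group $F_2$, with spectral radius $\rho$. Let $G=(\bigoplus_\Gamma F_2)\rtimes\Gamma$, with elements written $(\eta,x)$. Regard $\kappa$ as a measure on the copy of $F_2$ indexed by $e$, and set
\[
\epsilon=\delta/2,\qquad\mu=(1-\epsilon)\beta+\epsilon\kappa,\qquad H_b=\bigoplus_{D_b}F_2.
\]
A $\beta$-step moves $x$, and a $\kappa$-step multiplies $\eta(x)$ on the right. Conjugation by $(\eta,x)$ takes $H_b$ to $H_{xb}$. So $H_b$ is a $\mu$-stationary random subgroup, and it is non-amenable. With $t=1-\epsilon+\epsilon\rho$, it remains to show that $\lambda_{H_b}\le t\le\lambda(G,\mu)$.

Choose a positive function $k$ on $F_2$ with $k(e)=1$ and $P_\kappa k\le\rho k$. The function
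\[
u(\eta,x)=\sqrt{h_b(x)}\prod_{y\notin D_b}k(\eta(y))
\]
is left $H_b$-invariant. If $x\notin D_b$, then $Pu/u\le t$ at $(\eta,x)$. If $x\in D_b$, then
\[
Pu/u\le(1-\epsilon)(1-\delta)+\epsilon\le1-\epsilon\le t.
\]
Thus $\lambda_{H_b}\le t$ by Lemma \ref{lem:super}.

Next take a finite set $A\subset\Gamma$ and a real unit vector $f\in\ell^2(F_2)$. Put $\Phi(\eta,x)=|A|^{-1/2}\prod_{y\in A}f(\eta(y))$ when $x\in A$ and $\eta$ is supported in $A$, and $\Phi=0$ otherwise. Then $\Phi$ is a unit vector, and
\[
\lambda(G,\mu)\ge\langle P\Phi,\Phi\rangle=(1-\epsilon)\frac{\langle P_\beta\mathbf 1_A,\mathbf 1_A\rangle}{|A|}+\epsilon\langle P_\kappa f,f\rangle.
\]
Since $\Gamma$ has F{\o}lner sets, the supremum of the right side is $t$. \qed

\section{Bridges and proof of the ratio limit theorem}\label{sec:ratio}

As in \cite{DS}, we read the ratios from the distribution of increments of the walk conditioned to return. We compare increments within a coset of $N$ by moving mass between them.

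\begin{proof}[Proof of Theorem \ref{thm:ratio}]
For large $n$ put $r_n(g)=\mu^n(g^{-1})/\mu^n(e)$. Choosing $k$ with $\mu^k(g^{\pm1})>0$, we have
\[
\mu^k(g^{-1})\mu^{n-k}(e)\le\mu^n(g^{-1})\le\mu^{n+k}(e)/\mu^k(g).
\]
By Proposition \ref{prop:gerl}, $r_n(g)$ therefore stays in a compact subset of $(0,\infty)$ for large $n$.

Suppose that \eqref{eq:ratio} holds for all $a\in N$. Then $u=\liminf_n r_n$ is positive, finite and constant on cosets of $N$. Since $Pr_n=r_{n+1}\,\mu^{n+1}(e)/\mu^n(e)$, Fatou's lemma gives $Pu\le\lambda u$. Hence $\lambda_N=\lambda$ by Lemma \ref{lem:super}.

Conversely, suppose that $\lambda_N=\lambda$. Let $g_1\ne g_2$ lie in one coset of $N$, and choose $m$ so that $\beta=\mu^m$ is positive at both. For small real $\tau$, the probability measure $\beta_\tau=\beta+\tau(\delta_{g_1}-\delta_{g_2})$ has the same image as $\beta$ in $G/N$. Writing $n=qm+l$ with $0\le l<m$, we get
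\[
(\beta_\tau^q*\mu^l)(e)\le\mu^n(N)\le\lambda^n.
\]

Condition the $\mu$-walk to be at $e$ at time $n$, and let $Y_j$ be its increment over the $j$-th block of $m$ steps. The left side above is $\mu^n(e)$ times the expectation of $\prod_{j\le q}\beta_\tau(Y_j)/\beta(Y_j)$. Since $xgy=e$ is equivalent to $yx=g^{-1}$, each $Y_j$ equals $g$ with probability $\beta(g)\mu^{n-m}(g^{-1})/\mu^n(e)$. Jensen's inequality gives
\[
\frac{\mu^{n-m}(e)}{\mu^n(e)}\sum_{i=1}^2\beta(g_i)\,r_{n-m}(g_i)\log\frac{\beta_\tau(g_i)}{\beta(g_i)}\le\frac1q\log\frac{\lambda^n}{\mu^n(e)}.
\]
By Proposition \ref{prop:gerl}, the first factor tends to $\lambda^{-m}$ and the right side tends to $0$. So every limit point $(\rho_1,\rho_2)$ of $(r_n(g_1),r_n(g_2))$ satisfies
\[
\sum_{i=1}^2\beta(g_i)\rho_i\log\frac{\beta_\tau(g_i)}{\beta(g_i)}\le0
\]
for all small $\tau$, with equality at $\tau=0$. The derivative there is $\rho_1-\rho_2$, and it must vanish. Thus $r_n(g_1)/r_n(g_2)\to1$, which proves \eqref{eq:ratio}.

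Applying this equivalence to the normal subgroup $N'$ and using Theorem \ref{thm:kesten} gives (1). For (2), apply it to $N$ and use Corollary \ref{cor:value}(2) as well.

For (3), put $\mu_\xi=e^\xi\mu/\phi_\mu(\xi)$, so that $\mu_\xi^n=e^\xi\mu^n/\phi_\mu(\xi)^n$. Theorem \ref{thm:kesten} and Corollary \ref{cor:value}(3) give $\lambda(G,\mu_\xi)=1$. Now apply \eqref{eq:ratio} to $\mu_\xi$, with $N=G$.
\end{proof}

\section{Free products and proof of Theorem \ref{thm:counter}}\label{sec:counter}

Cartwright \cite{Ca} discovered that a free product can inherit the subexponential term in its return probabilities from its factors. We work in this regime, with two factors that dominate at alternating time scales. Competition between two pieces also underlies Kozma's counterexample \cite{Ko} to the graph version of a conjecture of Davies, in which the graph is not vertex-transitive.

For a probability measure $\mu_i$ on a group $A_i$, write
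\[
c_{i,k}(a)=\sum_{n\ge0}\binom{n+k}k\mu_i^n(a),\qquad c_{i,k}=c_{i,k}(e).
\]

\begin{lemma}\label{lem:factors}
There are amenable groups $A_1,A_2$ and symmetric, finitely supported, non-degenerate probability measures $\mu_i$ on $A_i$, with $\mu_i(e)>0$, such that all $c_{i,k}$ are finite and:
\begin{enumerate}
\item[(a)] $c_{i,1}<2$ for $i=1,2$;
\item[(b)] $c_{1,k}\ge(ck)^k$ for some $c>0$ and all $k\ge1$;
\item[(c)] $(c_{1,k}/c_{2,k})^{1/k}$ has lower limit $0$ and upper limit $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $f,w,q$ as in Proposition \ref{prop:BZ}. Put
\[
\nu=q^2,\qquad L(x)=(x/f(x))^2,\qquad c_k=\sum_{n\ge0}\binom{n+k}k\nu^n(e).
\]
The function $L$ is non-decreasing, $1\le L(x)\le x^2$, and $L(jx)\le j^2L(x)$ for $j\ge1$. We claim that $c_k^{1/k}/L(k)$ is bounded above and away from zero for $k\ge1$.

If $n=\lceil kL(k)\rceil$, then $\int_1^{3k}L\ge n$, so $w(n)\le3k$. This term alone gives
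\[
c_k\ge(n/k)^ke^{-3Ck}\ge\big(e^{-3C}L(k)\big)^k.
\]
For the upper bound, group the $n\ge1$ according to the integer $j\ge1$ with $(j-1)k\le w(n)<jk$. Such an $n$ is at most $jkL(jk)\le j^3kL(k)$. So there are at most $j^3k^3$ of them, and each has $\binom{n+k}k\le(6j^3L(k))^k$. Consequently
\[
c_k\le1+k^3\Big(6L(k)\sum_{j\ge1}j^6e^{-(j-1)/C}\Big)^k,
\]
and the claim follows.

Let $f_1(x)=\sqrt x$. Let $f_2$ be the continuous function which equals $\sqrt x$ on $[1,2]$, and which is then alternately constant until it meets $x^{1/4}$ and proportional to $x$ until it meets $x^{3/4}$. At the switching points, $L_1(x)/L_2(x)$ is alternately $x^{-1/2}$ and $x^{1/2}$. Rounding $x$ to an integer changes this by a bounded factor. Thus the resulting measures $\nu_1,\nu_2$ satisfy (b) and (c). In both cases $w(n)=o(n)$, so the group $\Delta_i$ generated by the support of $\nu_i$ is amenable.

Finally, let $A_i=\Delta_i\times\Z/M\Z$, and let $\mu_i$ be the product of $\nu_i$ with the uniform measure. This replaces $c_k$ by $1+(c_k-1)/M$. Properties (b) and (c) persist, and (a) holds for large $M$.
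\end{proof}

We now set
\[
G=A_1*A_2,\qquad y_*=c_{1,0}+c_{2,0},\qquad\alpha_i=c_{i,0}/y_*,\qquad\mu=\alpha_1\mu_1+\alpha_2\mu_2.
\]
Define the resolvents
\[
R(g,t)=\sum_{n\ge0}\frac{\mu^n(g)}{t^{n+1}}\quad(t>\lambda),\qquad
R_i(a,v)=\sum_{n\ge0}\frac{\alpha_i^n\mu_i^n(a)}{v^{n+1}}\quad(v\ge\alpha_i).
\]
By amenability, the series $R_i(e,v)$ diverges for $0<v<\alpha_i$. The weights were chosen so that $R_1(e,\alpha_1)=R_2(e,\alpha_2)=y_*$.

We recall the standard free product identities \cite[Section 9]{W}. Give a step type $i$ when it is drawn from $\mu_i$. Let $u_i(n)$ be the probability that the first step has type $i$ and the first return to $e$ occurs at time $n$. Put
\[
U_i(t)=\sum_{n\ge1}u_i(n)t^{1-n},\qquad\omega_i(t)=t-U_{3-i}(t).
\]
Then, for $t>\lambda$,
\begin{equation}\label{eq:sub}
R(e,t)=\frac1{t-U_1(t)-U_2(t)},\qquad R(a,t)=R_i(a,\omega_i(t))\quad(a\in A_i).
\end{equation}
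The first identity is the renewal equation. For the second, note that after a step of type $3-i$ from $x\in A_i$, the next visit to $A_i$ can only be at $x$. A path from $e$ to $a$ thus consists of $j$ steps of type $i$ inside $A_i$, together with $j+1$ possibly empty strings of such excursions. Each string contributes a factor $(1-U_{3-i}(t)/t)^{-1}$, and summing over $j$ gives the identity.

Finiteness in \eqref{eq:sub} forces $t\ge\omega_i(t)\ge\alpha_i$. In particular,
\begin{equation}\label{eq:half}
\lambda\ge\max(\alpha_1,\alpha_2)\ge1/2.
\end{equation}

\begin{lemma}\label{lem:smooth}
Each $\omega_i$ extends to a $C^\infty$ function on $[\lambda,\infty)$, with $\omega_i(\lambda)=\alpha_i$.
\end{lemma}

\begin{proof}
As all $c_{i,k}$ are finite, $R_i(e,\cdot)$ is $C^\infty$ on $[\alpha_i,\infty)$, with negative derivative. Its inverse $J_i$ is $C^\infty$ on $(0,y_*]$ and analytic in the interior. Put $J(y)=J_1(y)+J_2(y)-1/y$. By \eqref{eq:sub},
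\[
\omega_i(t)=J_i(R(e,t)),\qquad J(R(e,t))=t\qquad(t>\lambda).
\]
If $v=J_i(y)$, then $y\ge1/v$, so Lemma \ref{lem:factors}(a) gives
\[
|\partial_vR_i(e,v)|\le c_{i,1}v^{-2}<2y^2.
\]
Hence $J_i'(y)<-1/(2y^2)$, and $J'<0$ on $(0,y_*]$.

It follows that $J^{-1}$ is $C^\infty$ on $[J(y_*),\infty)$, is analytic in the interior, and agrees with $R(e,\cdot)$ on $(\lambda,\infty)$. By Pringsheim's theorem, $R(e,\cdot)$ has no analytic continuation through $\lambda$. Therefore $J(y_*)=\lambda$, and $\omega_i=J_i\circ J^{-1}$ has the stated properties.
\end{proof}

We shall compare formal Taylor series at these endpoints. For $a\in A_i$, the coefficients of $s^k$ in the expansions of $R(a,\lambda-s)$ and $R_i(a,\alpha_i-s)$ as $s\uparrow0$ are, by monotone convergence,
\[
p_k(a)=\sum_{n\ge0}\binom{n+k}k\frac{\mu^n(a)}{\lambda^{n+k+1}},\qquad b_{i,k}(a)=\frac{c_{i,k}(a)}{\alpha_i^{k+1}}.
\]
We omit the argument when $a=e$. For $v>\alpha_i$, the operator $(v-\alpha_iP_{\mu_i})^{-k-1}$ on $\ell^2(A_i)$ is positive and has constant diagonal. Letting $v\downarrow\alpha_i$ gives $0\le b_{i,k}(a)\le b_{i,k}<\infty$. So $R_i(a,\cdot)$ is $C^\infty$ on $[\alpha_i,\infty)$, and Lemma \ref{lem:smooth} shows that all $p_k(a)$ are finite.

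By the spectral theorem, $p_k=\int(\lambda-x)^{-k-1}\,d\sigma(x)$ for a probability measure $\sigma$ on $[-\lambda,\lambda]$. Hence $(p_k)$ is log-convex. The same argument applies to $(b_{i,k})_k$.

The next estimate is in the spirit of Bender's work \cite{Be} on composing divergent series.

\begin{lemma}\label{lem:limit}
For each $i\in\{1,2\}$ there is a sequence of $k$ tending to infinity along which
\[
\frac{p_k(a)}{p_k}\to\frac{c_{i,1}(a)}{c_{i,1}}\qquad\text{for all }a\in A_i.
\]
\end{lemma}

\begin{proof}
Let $W(s)=\sum_{k\ge1}w_ks^k$ be the formal Taylor series of $\alpha_i-\omega_i(\lambda-s)$. Explicitly,
\[
w_k=\mathbf 1_{\{k=1\}}+\sum_{n\ge2}\binom{n+k-2}k u_{3-i}(n)\lambda^{1-n-k}.
\]
Thus $w_1\ge1$. Also $0\le w_k\le p_k$, because $u_{3-i}(n)\le\mu^n(e)$, $\lambda\le1$, and the term $n=0$ of $p_k$ is at least $1$. The chain rule applied to \eqref{eq:sub} gives
\begin{equation}\label{eq:chain}
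p_k(a)=\sum_{j=1}^kb_{i,j}(a)\,[s^k]W(s)^j\qquad(k\ge1),
\end{equation}
where $[s^k]$ extracts the coefficient of $s^k$. Keeping only the term $j=k$, for either value of $i$, we get
\begin{equation}\label{eq:lower}
p_k\ge\max(c_{1,k},c_{2,k}).
\end{equation}
By log-convexity and Lemma \ref{lem:factors}(b), there is $c'>0$ with
\begin{equation}\label{eq:fast}
p_k/p_{k-1}\ge(p_k/p_0)^{1/k}\ge c'k.
\end{equation}

Log-convexity also gives $p_lp_{k+1-l}\le p_2p_{k-1}$ for $2\le l\le k-1$. So there is $D\ge1$ such that, for all $k\ge1$,
\[
\sum_{l=1}^kp_lp_{k+1-l}\le2p_1p_k+kp_2p_{k-1}\le Dp_k.
\]
Induction on $j$ now yields $[s^k]W^j\le D^{j-1}p_{k-j+1}$. Substituting in \eqref{eq:chain}, we obtain for $k\ge2$
\begin{align*}
0\le p_k(a)-b_{i,1}(a)w_k
&\le\sum_{j=2}^k2^{-j}(2D)^jb_{i,j}p_{k-j+1}\\
&\le\max\big\{(2D)^2b_{i,2}\,p_{k-1},\ (2D)^kb_{i,k}\,p_1\big\}.
\end{align*}
The last step holds because $j\mapsto(2D)^jb_{i,j}p_{k-j+1}$ is log-convex, and so is largest at an endpoint.

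The first entry of the maximum is $o(p_k)$ by \eqref{eq:fast}. By Lemma \ref{lem:factors}(c), we have $(c_{i,k}/c_{3-i,k})^{1/k}\to0$ along some sequence. Along it, the second entry is $o(p_k)$ by \eqref{eq:lower}. Hence $p_k(a)=b_{i,1}(a)w_k+o(p_k)$ along this sequence. Taking $a=e$ shows that $w_k/p_k\to1/b_{i,1}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Suppose that $r(g)=\lim_n\mu^n(g)/\mu^n(e)$ exists for every $g\in S_\mu$. The quotient $p_k(g)/p_k$ is a weighted average of the numbers $\mu^n(g)/\mu^n(e)$. By \eqref{eq:fast}, $p_k$ grows faster than exponentially, so the weight of each fixed $n$ tends to zero. Thus $p_k(g)/p_k\to r(g)$ along the full sequence.

Lemma \ref{lem:limit} now gives $r(a)=c_{i,1}(a)/c_{i,1}$ on the support of $\mu_i$, for both values of $i$. Since $\mu_i$ is symmetric, $c_{i,0}\ge1$ and $c_{i,1}<2$, we have
\[
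\sum_a\mu_i(a)r(a)=\frac1{c_{i,1}}\sum_{n\ge0}(n+1)\mu_i^{n+1}(e)=1-\frac{c_{i,0}}{c_{i,1}}<\frac12.
\]
Therefore, by Proposition \ref{prop:gerl},
\[
\lambda=\lim_{n\to\infty}\frac{\mu^{n+1}(e)}{\mu^n(e)}=\sum_{g\in S_\mu}\mu(g)r(g)<\frac12.
\]
This contradicts \eqref{eq:half}.
\end{proof}

\end{document}
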